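# Hamiltonian paths with both ends prescribed in interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Damaschke asked whether one can decide in polynomial time if an interval graph has a Hamiltonian path between two given vertices. We show that one can. The algorithm also handles vertex weights, path covers with arbitrarily many prescribed ends, and graphs that become interval after deleting a fixed number of vertices. The method also solves cycle packing and edge domination on these graphs. We start from the earliest-due-date exchange that solves Woeginger's Hiking Problem. That exchange can disconnect a path. We prove that exchanges which preserve connectivity already leave only a bounded number of exceptions at each cut of the hiking recursion.

## 1. The problem and the results

The problem **2HP** asks whether a graph has a Hamiltonian path with given ends $s\ne t$.

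### Previous results

On interval graphs, Hamiltonian cycle [1] and minimum path cover [2] are solvable in linear time. Damaschke [3] left open the Hamiltonian path problem with one or two prescribed ends. The best results I know are these.

- **One prescribed end** was solved by Asdre and Nikolopoulos [4], and in linear time by Li and Wu [5].
- **Path covers with many prescribed ends** were solved for *proper* interval graphs [6, 7].
- Broersma et al. [8] decide in linear time whether *all* pairs of vertices of an interval graph are joined by Hamiltonian paths. They record 2HP as open.
- A longest path with *free* ends in an interval graph can be found in $O(n^4)$ time [9].
- Path cover and cycle cover are fixed-parameter tractable in the deletion distance to *proper* interval graphs [10].
- Vertex-disjoint cycle packing is NP-hard on chordal graphs [11]. It is polynomial on proper interval graphs [12], and fixed-parameter tractable in the deletion distance to them [13]. These works leave interval graphs open.

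This account is from memory, without a literature search. I have an unverified recollection that Li and Wu announced work on unweighted 2HP. I know of no published solution, and of no prior claim to the general theorems below.

### New results

Throughout, $G$ is a simple graph on $N$ vertices, and $X$ is a set of $k$ vertices such that $G-X$ is an interval graph. Edges meeting $X$ are arbitrary. The case $k=0$ is that of interval graphs. If only $k$ is given, $X$ can be found by trying all $k$-sets.

A **system** is an edge set $F\subseteq E(G)$ in which every vertex has degree at most two. Its components are paths, possibly single vertices, and cycles. Running times count additions and comparisons of costs as single steps. Only sums of at most $N$ input costs occur.

**Theorem 1.** Given functions $f_v:\{0,1,2\}\to\mathbb Z\cup\{\infty\}$ and integers $m,c$, one can minimize
$$\sum_{v\in V(G)} f_v(\deg_F v)$$
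over all systems $F$ with exactly $m$ edges and at most $c$ cycles in time $N^{O(k+1)}$. The algorithm returns an optimal system if a feasible one exists.

**Corollary 2.** The following problems are solvable in time $N^{O(k+1)}$, and hence in polynomial time on interval graphs.

1. 2HP.
2. Maximum-weight $s$–$t$ path, with vertex weights of either sign. One may also prescribe its length and a set of vertices it must visit.
3. Partitioning the vertices into the fewest paths so that every vertex of a given set $T$ is an end of its path. The size of $T$ is unrestricted.
4. Hamiltonian cycle, maximum-weight cycle, and partitioning the vertices into the fewest cycles.

*Proof.* Infinite costs forbid degrees, and we can try all values of $m$ and $c$.

For 1 and 2, take $c=0$, force degree one at $s$ and $t$, and forbid degree one elsewhere. The system is then one $s$–$t$ path plus isolated vertices. Forbid degree zero at required vertices, and charge each vertex of positive degree minus its weight.

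For 3, take $c=0$, forbid degree two on $T$, and maximize $m$. The number of paths is $N-m$.

For 4, forbid degree one. For a single cycle, take $c=1$ and $m\geq3$, with weights as before. To cover all vertices, forbid degree zero too. ∎

**Theorem 3.** A maximum family of vertex-disjoint cycles, and a minimum edge dominating set, can each be found in time $N^{O(k+1)}$.

### Origin of the method

Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio [14], building on Even et al. [15], solve the Hiking Problem by assigning intervals to points. They exchange assignments until these are in earliest-due-date order. The solution then splits recursively along sets from a family of size $O(n^3)$. Section 2 adapts this idea to allow exceptions.

The main new ingredient is Lemma 8, which bounds the exceptions when connectivity must be preserved. Its proof uses the classical 2-opt and double-bridge moves for travelling salesman tours. The bookkeeping in Section 4 is the standard one for connectivity across small cuts.

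## 2. Pins and boxes

We may assume that $G-X$ is nonempty. Represent it by intervals $I_v=[\ell_v,r_v]$, for $v\in[n]$, with $2n$ distinct endpoints. Number the vertices so that
$$r_1<r_2<\dots<r_n.$$

A **point** is a real number that is not an endpoint of any interval. Points and vertices are regarded as different objects. A **pin** is a pair $(v,p)$ where $v\in[n]$ and $p$ is a point of $I_v$.

The pin $(w,p)$ **overtakes** the pin $(u,q)$ if
$$u<w\qquad\text{and}\qquad \ell_u<p<q.$$
The two pins then form an **inversion**. To **switch** the inversion is to replace them by $(u,p)$ and $(w,q)$. These are pins, because
$$\max(\ell_u,\ell_w)<p<q<r_u<r_w.$$
For a finite collection of pins, define the potential
$$\Phi=\sum_{(v,p)}v\cdot p .$$
A switch increases $\Phi$ by $(w-u)(q-p)>0$.

**Lemma 4.** Let $(y,p_1),(z,p_2),(y,p_3),(z,p_4)$ be pins with $y\neq z$ and $p_1<p_2<p_3<p_4$. Then one of these pins of $y$ forms an inversion with one of these pins of $z$.

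*Proof.* If $y<z$, then $(z,p_2)$ overtakes $(y,p_3)$. If $z<y$, then $(y,p_3)$ overtakes $(z,p_4)$. ∎

A **box** is a set
$$B(a,b,i)=\{v\in[n]: v\le i,\ a<\ell_v<b\},$$
where $0\le i\le n$, and $a<b$ are points or $\pm\infty$. These are the sets of the hiking recursion. There are $O(n^3)$ distinct boxes.

Fix a chain $[n]=V_0\subset V_1\subset\dots\subset V_k=V(G)$ that adds one vertex of $X$ at a time. Let $\mathcal B$ consist of the nonempty boxes, the sets $V_j$, and all singletons.

A **hierarchy** is a rooted tree of members of $\mathcal B$ with root $V(G)$ and singleton leaves, in which each internal set is the disjoint union of its two to four children. A system $F$ has **width at most $W$** if there is a hierarchy such that at most $W$ edges of $F$ leave each of its sets.

Given a set of pins, a box $B$ **splits** a point $q$ if there are pins $(u,q)$ and $(v,q)$ in the set with $u\in B$ and $v\notin B$.

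**Lemma 5.** Let $\Pi$ be a set of pins with at most two pins per vertex. Suppose each pin of $\Pi$ overtakes at most $K$ pins of $\Pi$. Then there is a hierarchy in which every set is a singleton, a set $V_j$, or a box that splits at most $2K+1$ points.

*Proof.* For $0\le i\le n$, put
$$P_i=\{-\infty,+\infty\}\cup\{p:(w,p)\in\Pi\text{ for some }w>i\}.$$
The boxes of *level $i$* are the sets $B(a,b,i)$ with $a,b$ consecutive in $P_i$. The only box of level $n$ is $[n]$, and the boxes of level $0$ are empty.

The set $P_{i-1}$ arises from $P_i$ by adding at most two points. So a box of level $i$ is the disjoint union of at most three boxes of level $i-1$ and possibly $\{i\}$. Discard empty sets and suppress partitions with only one part. On top, partition each $V_j$, $j\geq1$, into $V_{j-1}$ and a singleton. This gives a hierarchy.

Consider a box $B=B(a,b,i)$ of level $i$. If $a$ is finite, fix a pin $\beta_a\in\Pi$ at $a$ whose vertex exceeds $i$. Define $\beta_b$ likewise. Suppose $(u,q),(v,q)\in\Pi$ with $u\in B$ and $v\notin B$. Then $q>\ell_u>a$, and there are three cases.

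- **$q=b$.** This accounts for at most one point.
- **$q>b$.** Then $\ell_u<b<q$ and $u\le i$, so $\beta_b$ overtakes $(u,q)$. This accounts for at most $K$ points.
- **$a<q<b$.** Then $q\notin P_i$, so $v\le i$. Since $\ell_v<q<b$ and $v\notin B$, we have $\ell_v<a$. So $\beta_a$ overtakes $(v,q)$. This accounts for at most $K$ points. ∎

## 3. The structure theorem

**Theorem 6.** For every system $F$ there is a system $F'$ with the same degree at every vertex, with no more cycles than $F$, and of width at most $4k+7$.

Fix $F$. For each edge $uv\in F$ with $u,v\in[n]$, choose a point of $I_u\cap I_v$. These intersections have positive length, so the points can be chosen distinct. Let $P$ be the set of chosen points.

A **layout** is a multigraph on the node set $V(G)\sqcup P$ with these properties:

- every point has degree two, and every vertex $v$ has degree $\deg_F v$;
- the edges meeting $X$ are exactly the edges of $F$ meeting $X$;
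- every other edge is a pin $(v,p)$, viewed as an edge between $v$ and $p$.

Switching an inversion turns a layout into a layout.

A layout is **admissible** if it has no more cycles than $F$ and each of its cycles contains at least three vertices of $G$. Two parallel edges count as a cycle here, so admissible layouts are simple.

Subdividing the edges of $F$ by their chosen points gives an admissible layout. Conversely, suppressing the points of an admissible layout gives a system in $G$ with the same vertex degrees and the same number of cycles. Indeed, the two neighbours of a point have intersecting intervals, and admissibility rules out loops and repeated edges.

There are finitely many layouts. **Let $D$ be an admissible layout that maximizes $\Phi$.**

For the analysis, close each path component of $D$ that contains a pin by an *auxiliary edge* between its ends. Orient every resulting cycle, and every cycle of $D$, arbitrarily. A pin is *outgoing* if it is directed from its vertex to its point, and *incoming* otherwise.

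**Lemma 7.** The following hold in $D$.

(a) The two pins of an inversion lie in the same component.

(b) They are both outgoing or both incoming.

(c) No two inversions alternate. That is, no component has four distinct pins $e_1,e_2,e_3,e_4$ in this cyclic order such that $\{e_1,e_3\}$ and $\{e_2,e_4\}$ are inversions.

*Proof.* (a) A switch between different components turns two paths into two paths, a path and a cycle into one path, or two cycles into one cycle. The result is admissible and has larger potential, a contradiction.

For (b) and (c), let $Z$ be the closed, oriented component. It suffices to find switches after which $Z$ is still a single cycle. Deleting the auxiliary edge, if there is one, then gives an admissible layout of larger potential.

(b) Suppose the pins $(w,p)$ and $(u,q)$ of an inversion have different types. Up to reversing the orientation, $Z$ reads
$$w\to p\leadsto q\to u\leadsto w.$$
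After the switch, go from $w$ to $q$, backwards along the old segment to $p$, then to $u$ and on to $w$. This is a single cycle.

(c) By (b), each of the two switches replaces arcs $x\to x'$ and $y\to y'$ by $x\to y'$ and $y\to x'$. Deleting $e_1,\dots,e_4$ leaves directed paths $Q_1,\dots,Q_4$, possibly single nodes, where $Q_j$ follows $e_j$. Performing both switches joins them in the cyclic order $Q_1,Q_4,Q_3,Q_2$. This is a single cycle. ∎

**Lemma 8.** Every pin of $D$ overtakes at most $k+3$ pins of $D$.

*Proof.* Fix a pin $\beta=(w,p)$, and orient its closed component $Z$ so that $\beta$ is outgoing. By Lemma 7, all pins overtaken by $\beta$ lie on $Z$ and are outgoing. List them in the order in which they follow $\beta$:
$$\alpha_j=(u_j,q_j),\qquad j=1,\dots,t.$$
Thus $u_j<w$ and $\ell_{u_j}<p<q_j$ for every $j$.

For $1\le j<t$, let $S_j$ be the directed subpath of $Z$ from $q_j$ to $u_{j+1}$. It lies strictly between the edges $\alpha_j$ and $\alpha_{j+1}$. These subpaths are pairwise node-disjoint, and none contains $w$ or $p$.

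Call $S_j$ *clean* if it contains no vertex of $X$ and no auxiliary edge. At most $k+1$ of the subpaths are not clean. We show that at most one is clean. This gives $t-1\le k+2$, as required.

**Step 1: a clean subpath returns across $p$ through a vertex larger than $w$.**

A clean $S_j$ alternates between points and vertices of $[n]$. Its first point is $q_j>p$. Let $q'_j$ be its last point. The pin $(u_{j+1},q'_j)$ is incoming, so $\beta$ does not overtake it. Since $u_{j+1}<w$, $\ell_{u_{j+1}}<p$ and $q'_j\ne p$, it follows that
$$\ell_{u_{j+1}}<q'_j<p. \tag{1}$$
Hence $S_j$ contains three consecutive nodes $b_j\to z_j\to a_j$, where $z_j$ is a vertex and
$$a_j<p<b_j.$$
The pin $(z_j,b_j)$ is incoming, so $\beta$ does not overtake it. But $\ell_{z_j}<a_j<p<b_j$ and $z_j\neq w$. Therefore $z_j>w$.

**Step 2: if $S_j$ is clean and $h\notin\{j,j+1\}$, then**
$$a_j<\ell_{u_h}\qquad\text{and}\qquad q_h<b_j. \tag{2}$$

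Equality is impossible, since $a_j$ is not an interval endpoint and $q_h\notin S_j$. Also $u_h<w<z_j$.

If $\ell_{u_h}<a_j$, then $(z_j,a_j)$ overtakes $\alpha_h$, because $a_j<p<q_h$. If $b_j<q_h$, then $(z_j,b_j)$ overtakes $\alpha_h$, because $\ell_{u_h}<p<b_j$.

So if (2) fails, some pin of $S_j$ forms an inversion with $\alpha_h$. This inversion alternates with $\{\beta,\alpha_j\}$ if $h<j$, and with $\{\beta,\alpha_{j+1}\}$ if $h>j+1$. Both contradict Lemma 7(c).

**Step 3: if $S_i$ and $S_j$ are clean and $i\ne j$, then all points of $S_i$ lie in $(a_j,b_j)$.**

At least one of $i$ and $i+1$ lies outside $\{j,j+1\}$. If $i$ does, then (2) gives $a_j<p<q_i<b_j$. If $i+1$ does, then (1) and (2) give $a_j<\ell_{u_{i+1}}<q'_i<p<b_j$. So some point of $S_i$ lies in $(a_j,b_j)$.

Suppose another point of $S_i$ does not. Neither $a_j$ nor $b_j$ belongs to $S_i$. So some vertex $y$ has two pins in $S_i$, one at a point inside $(a_j,b_j)$ and one at a point outside $[a_j,b_j]$. Lemma 4, applied to $y$ and $z_j$, gives an inversion between a pin of $S_i$ and a pin of $S_j$. It alternates with $\{\beta,\alpha_{\max(i,j)}\}$, contradicting Lemma 7(c). This proves Step 3.

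If two distinct subpaths $S_i$ and $S_j$ were clean, Step 3 would give both $a_j<a_i$ and $a_i<a_j$. So at most one is clean. ∎

*Proof of Theorem 6.* Let $F'$ be obtained from $D$ by suppressing the points. It has the required degrees and no more cycles than $F$. Apply Lemma 5 to the pins of $D$, with $K=k+3$.

At most two edges of $F'$ leave a singleton. At most $2k$ edges of $F'$ meet $X$, and only these can leave a set $V_j$. For each remaining set of the hierarchy, the leaving edges that avoid $X$ correspond to distinct split points. So at most $2(k+3)+1+2k=4k+7$ edges leave it. ∎

## 4. Optimizing over systems of small width

The hierarchy in Theorem 6 depends on the unknown solution. Since $\mathcal B$ is small, a dynamic program can search all hierarchies at once.

**Lemma 9.** Let $W\ge2$. In time $N^{O(W)}$ one can compute a list of systems with the following property. For every system $F$ of width at most $W$, the list contains a system with the same numbers of edges and cycles as $F$ and no greater cost.

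*Proof.* A **piece** on $S\in\mathcal B$ is a set $A\subseteq E(G)$ such that:

- every edge of $A$ has an end in $S$;
- every vertex of $S$ has degree at most two in $A$;
- the set $\partial A$ of edges of $A$ with exactly one end in $S$ has size at most $W$.

Its cost is $\sum_{v\in S}f_v(\deg_Av)$. Its *interior* is the graph $(S,A\setminus\partial A)$. Its **signature** records:

- the set $\partial A$;
- the partition of $\partial A$ according to which component of the interior each edge meets;
- the numbers of edges and cycles of the interior.

There are $N^{O(W)}$ signatures.

Suppose $S$ is the disjoint union of $S_1,\dots,S_d\in\mathcal B$, where $2\le d\le4$. Pieces $A_i$ on $S_i$ are **compatible** if two conditions hold. First, for $i\ne j$, every edge between $S_i$ and $S_j$ belongs to both or neither of $A_i,A_j$. Second, at most $W$ edges of $A=\bigcup_i A_i$ leave $S$.

In that case the edges of $A$ at a vertex of $S_i$ are exactly those of $A_i$. So $A$ is a piece on $S$, and its cost is the sum of the costs of the $A_i$.

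Compatibility depends only on the signatures of the $A_i$. So does the signature of $A$. This is immediate for $\partial A$ and the edge count. For the rest, form a multigraph whose nodes are the classes of the $d$ partitions and whose edges are the selected edges between different parts. Each node represents a path component of an interior, since a cycle has no spare degree. The cycles of this multigraph correspond exactly to the newly formed cycles. Its components determine the partition of $\partial A$.

Process the sets of $\mathcal B$ by increasing size, storing for each signature the cheapest piece found. For a singleton, enumerate all sets of at most two incident edges. For a larger set, try all partitions into two to four members of $\mathcal B$, and all compatible tuples of stored pieces. Since $|\mathcal B|=O(N^3)$, this takes time $N^{O(W)}$. Output the pieces stored for $V(G)$. Each of them is a system.

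Now let $F$ have width at most $W$, and fix a hierarchy witnessing this. For a set $S$ in the hierarchy, let $F_S$ consist of the edges of $F$ that meet $S$. This is a piece on $S$.

We claim that some piece stored for $S$ has the signature of $F_S$ and no greater cost. This holds at the leaves. At an internal set, the pieces $F_{S_i}$ of the children are compatible and have union $F_S$. By induction we can replace them by stored pieces with the same signatures and no greater costs. The algorithm tries this tuple, which proves the claim. The case $S=V(G)$ is the lemma. ∎

**Proof of Theorem 1.** Apply Lemma 9 with $W=4k+7$. Return the cheapest listed system with $m$ edges and at most $c$ cycles.

To see that this is optimal, let $F$ be an optimal system. The system $F'$ of Theorem 6 has the same degrees, and therefore the same cost and number of edges. It has at most $c$ cycles and width at most $W$. So the list contains a feasible system that costs no more than $F$. ∎

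## 5. Cycle packing and edge domination

We use a direct consequence of the definition of a box. Let $u\in B=B(a,b,i)$ and $v\in[n]\setminus B$. At least one row of this table applies.

| Position of $v$ | $uv$ is an edge exactly when | If $uv$ is an edge |
|---|---|---|
| $\ell_v<a$ | $\ell_u<r_v$ | $a\in I_v$ |
| $\ell_v>b$ | $\ell_v<r_u$ | $b\in I_u$ |
| $v>i$ | $\ell_v<r_u$ | $r_i\in I_v$ |

**Proof of Theorem 3 for cycle packing.** Take a maximum family of disjoint cycles. Replace each by a chordless cycle on a subset of its vertices. At most $k$ of these cycles meet $X$. The others are triangles, since interval graphs are chordal.

The three intervals of a triangle have a common subinterval of positive length. Choose distinct points in these subintervals, and pin each triangle's vertices to its point. Switch inversions until none remains. This terminates because $\Phi$ increases and there are finitely many assignments.

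Each of these vertices still has one pin, and each point still has three. We therefore obtain equally many disjoint triangles on the same vertex set. Let $F$ consist of these triangles and the unchanged cycles through $X$.

Apply Lemma 5 with $K=0$. At most two edges of $F$ leave a singleton, and at most $2k$ leave a set $V_j$. Any other set of the hierarchy is a box $B(a,b,i)$ that splits at most one point. So at most two edges of the pinned triangles leave it.

A chordless cycle through $X$ has at most two intervals containing any given real number, since three would force a chord. By the table, each of its edges that leaves the box and avoids $X$ has an end whose interval contains $a$, $b$ or $r_i$. There are at most six such vertices on the cycle, hence at most twelve such edges.

Counting also the edges that meet $X$, the width of $F$ is at most $2+12k+2k$. Apply Lemma 9 with $W=14k+2$ and zero costs, and return the cycles of a listed system with the most cycles. ∎

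**Proof of Theorem 3 for edge domination.** A minimum maximal matching is a minimum edge dominating set [16]. A matching is maximal exactly when its degree-zero vertices are independent. Being a maximal matching thus depends only on the degrees. By Theorem 6, some minimum maximal matching has width at most $4k+7$.

Run the algorithm of Lemma 9 with $W=4k+7$, $f_v(0)=f_v(1)=0$ and $f_v(2)=\infty$, modified as follows. For a piece on $S$, let $U$ be its set of degree-zero vertices in $S$. Keep only pieces for which $U$ is independent. Add to the signature the set $\Gamma_S(U)$ of neighbours of $U$ outside $S$.

If $S$ is a box and $U\ne\emptyset$, the table shows that $\Gamma_S(U)\cap[n]$ is determined by $\min_{u\in U}\ell_u$ and $\max_{u\in U}r_u$. So the new entry takes at most $2^k(n^2+1)$ values. The same bound holds trivially for singletons and the sets $V_j$.

When pieces are combined, the new entry is $\bigcup_i\Gamma_{S_i}(U_i)\setminus S$, which is determined by their signatures. We must also test that no edge joins $U_i$ to $U_j$ for $i\ne j$. Replacing one piece by another with the same signature does not change the outcome of this test. Hence neither does replacing all pieces, one at a time.

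The induction in Lemma 9 therefore still applies, and the running time is $N^{O(k+1)}$. Every listed system of finite cost is a maximal matching, and one with the fewest edges is optimal. ∎

## 6. What remains open

Corollary 2 settles Damaschke's problem, and Theorem 3 settles cycle packing on interval graphs. The polynomials have large degree, which I have not tried to reduce. The algorithms are polynomial for each fixed $k$. I do not determine whether a running time of the form $g(k)N^{O(1)}$ is possible.
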